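\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}[section]
\newcommand{\MAJ}{\operatorname{MAJ}}
\newcommand{\Z}{\mathbb{Z}}

\title{Lower bound on the fan-in of constant-depth circuits for majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa_d(n)$ be the least $k$ such that the majority of $n$ bits is computed by a depth-$d$ circuit of monotone threshold gates of fan-in at most $k$, where a gate may read an input several times. Kulikov and Podolskii raised the problem of determining $\kappa_d(n)$. We prove that $\kappa_d(n)\ge n^{2/d}/5$ for all $d\ge2$ and all large $n$. This settles depths two and three up to constant factors: $\kappa_2(n)\asymp n$ and $\kappa_3(n)\asymp n^{2/3}$. The previous lower bounds had exponents $13/19$ and $14/27$. For depth four we also lower the exponent in the upper bound from $3/5$ to $4/7$.
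\end{abstract}

\section{Introduction}

The circuits defined below were studied by Kulikov and Podolskii \cite{KP} as a model for assembling one large majority vote from a few rounds of smaller votes. Write $|x|$ for the Hamming weight of $x\in\{0,1\}^n$, and let $\MAJ_n(x)=1$ exactly when $|x|\ge n/2$.

\begin{definition}[threshold circuits of bounded fan-in]
A \emph{threshold gate} of fan-in $r$ has inputs $z_1,\dots,z_r$ and an integer threshold $\theta$, and it outputs $1$ exactly when $z_1+\dots+z_r\ge\theta$. Each input is a variable, a constant or the output of another gate. Inputs may be repeated, and they are counted with multiplicity. We denote by $\kappa_d(n)$ the least $k$ for which some circuit of depth at most $d$, made of threshold gates of fan-in at most $k$, computes $\MAJ_n$ on all inputs.
\end{definition}

Equivalently, the gates have positive integer weights of sum at most $k$. The question is how $\kappa_d(n)$ grows with $n$ for each fixed $d$.

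Upper bounds are known from explicit constructions. Posobin \cite{Pos} showed that $\kappa_2(n)\le 2n/3+4$. Kulikov and Podolskii \cite{KP} showed that $\kappa_3(n)\lesssim n^{2/3}$, and Dobrokhotova-Maikova, Kozachinskiy and Podolskii \cite{DKP2} showed that $\kappa_4(n)\lesssim n^{3/5}$.

On the side of lower bounds, reference \cite{KP} gives $\kappa_2(n)\ge n^{13/19-o(1)}$. When no bottom gate reads a variable twice, this was raised to order $n^{4/5}$ by Engels et al.\ \cite{EGMR}, and then to $n/2-o(n)$ by Hrube\v{s} et al.\ \cite{HNRY}. For larger depths, the best bound we know of is $n^{14/(7d+6)-o(1)}$, from the journal version of \cite{KP}. Thus the exponent at depth three was only known to lie between $14/27$ and $2/3$. The introductions of \cite{DKP1,DKP2} survey these results and point out the lack of a strong lower bound at depth three.

We show that $\kappa_d(n)\gtrsim n^{2/d}$. This closes the gap at depth three, and at depth two with repeated inputs. It also improves the exponent at every larger depth. The proof adapts the modular polynomial method that Chung, Matsumoto and Mazumdar \cite{CMM} recently applied to splitting systems.

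\subsection{Connections to sorting and selection networks}

A comparator of arity $k$ sorts the contents of at most $k$ cells. A network of depth $d$ applies $d$ layers of comparators to an array of $n$ cells, and the comparators within a layer act on disjoint sets of cells. The network \emph{selects the median} if one fixed cell always ends up holding the $\lceil n/2\rceil$-th largest input. Every sorting network does so. The following reduction is standard (see \cite{DKP2}).

\begin{prop}\label{prop:net}
If a network of depth $d$ and arity $k$ selects the median of $n$ inputs, then $k\ge\kappa_d(n)$.
\end{prop}

\begin{proof}
On Boolean inputs, the $j$-th largest output of a comparator is a threshold gate with threshold $j$. The $\lceil n/2\rceil$-th largest of $n$ bits is their majority.
\end{proof}

Our lower bound therefore gives $k\gtrsim n^{2/d}$ for median selection. For sorting, reference \cite{DKP1} determines the order of the optimal arity when $d\le4$, and proves $k\ge(n/2)^{1/\lceil d/2\rceil}$ in general. The exponent $2/d$ is larger than this one for every odd $d\ge5$.

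\section{Main result}

We allow each layer its own bound on the fan-in. A \emph{formula} is a circuit whose graph is a rooted tree. Its leaves are labelled by variables or constants, and the \emph{level} of a node is its distance from the root. For positive integers $k_1,\dots,k_d$, a \emph{$(k_1,\dots,k_d)$-formula} is a formula of threshold gates, of depth at most $d$, in which each gate on level $\ell-1$ has at most $k_\ell$ children. Making a separate copy of a gate for each of its uses turns a circuit of depth $d$ and fan-in $k$ into a $(k,\dots,k)$-formula.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and $d\ge2$. If a $(k_1,\dots,k_d)$-formula computes $\MAJ_n$, and $k_\ell\le n/5$ for every $\ell$, then
\[
 k_1k_2\cdots k_d\ \ge\ \frac{n^2}{7(d-1)} .
\]
In particular, $\kappa_d(n)\ge n^{2/d}/5$.
\end{theorem}

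The proof allows the root to be an arbitrary Boolean function of its children. It uses the correctness of the formula only on inputs of weight $\lceil n/2\rceil-1$ and $\lceil n/2\rceil$.

The next theorem gives upper bounds. Part (a) is a version of the depth-three bound of \cite{KP} with unequal fan-ins. It shows that Theorem \ref{thm:main} is sharp for $d=3$, up to a constant factor, along the whole trade-off between the layers. Part (b) improves the bound of \cite{DKP2}.

\begin{theorem}\label{thm:upper}
\textup{(a)} If $k_1,k_2,k_3\le n$ and $k_1k_2k_3\ge30n^2$, then some $(k_1,k_2,k_3)$-formula computes $\MAJ_n$.

\textup{(b)} For every $n$, we have $\kappa_4(n)\le 9\lceil n^{1/7}\rceil^4$.
\end{theorem}

Together with the trivial bound $\kappa_2(n)\le n$, the two theorems give the following.

\begin{corollary}
As $n\to\infty$, we have $\kappa_2(n)\asymp n$, $\kappa_3(n)\asymp n^{2/3}$ and $n^{1/2}\lesssim\kappa_4(n)\lesssim n^{4/7}$.
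\end{corollary}

We first outline the lower bound. The full proofs are in Sections \ref{sec:lower} and \ref{sec:upper}.

\subsection{Overview of the proof of Theorem \ref{thm:main}}

Fix a variable $x_i$. Whenever the other variables have weight $\lceil n/2\rceil-1$, changing $x_i$ changes the majority. Lemma \ref{lem:poly} supplies an index $i$ and a polynomial $f$ in the other variables that vanishes wherever the formula is sensitive to $x_i$. So $f$ vanishes on a middle slice of the cube. Moreover, $f$ has low degree, is a product of factors with small integer values, and is nonzero at some point.

A lemma of Heged\H{u}s \cite{Heg} shows that $f$ vanishes modulo a prime $p>\deg f$ on the slices at distance $p$ from the middle. The factors of $f$ are smaller than $p$, so $f$ vanishes there over the integers. The step can therefore be repeated, with the same prime or with another one. Two primes suffice to reach every slice (Lemma \ref{lem:transfer}), and this is a contradiction.

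\subsection{Overview of the proof of Lemma \ref{lem:poly}}

For equal fan-ins, the main technical lemma says the following.

\begin{lemma}[informal statement of Lemma \ref{lem:poly}]
In a formula of depth $d$ and fan-in $k\le n/5$, some variable $x_i$ has a polynomial $f$ of degree $O(dk^d/n)$, not identically zero on the cube, such that the output is insensitive to $x_i$ wherever $f\ne0$.
\end{lemma}

Turn the variables from $0$ to $1$ one at a time. Each node is monotone, so it changes at most once. At a typical step, about $k^\ell/n$ nodes on level $\ell$ change, at most. Consider a gate that stays unchanged at this step although $r$ of its children change. Its input sum must avoid the $r$ values just below its threshold. We record this fact with $r$ factors. If the children are on level $\ell$, each factor has degree at most $k^{d-\ell}$. Every level thus contributes about $k^d/n$ to the degree. At any other input where no factor vanishes, a change in $x_i$ spreads no further than it did at the chosen step.

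\subsection{Comparison to Chung et al.\ \cite{CMM}, Hrube\v{s} et al.\ \cite{HNRY}, and Kulikov and Podolskii \cite{KP}}

The method of multiplying one affine form per set and reducing modulo a prime is due to Heged\H{u}s \cite{Heg}. It was developed by Alon, Kumar and Volk \cite{AKV}, and was first applied to depth-two circuits in \cite{HNRY}. It needs a reference point, at prime distance from the slice, where none of the forms vanishes.

Chung et al.\ \cite{CMM} treat sets whose target value is unrelated to their size, as is also the case for the thresholds of our gates. They observe that each set is an obstacle only for a narrow range of distances, and they choose the distance by averaging. We follow this plan, with two changes. First, our polynomial is built after the reference point is chosen, and it involves only the gates at which the change stops. This is what makes nonlinear factors affordable. At depth three, one factor for each gate of the middle layer could already cost degree $k^2\asymp n^{4/3}$. Second, Lemma \ref{lem:transfer} frees the distance from having to be prime, so we can average over all steps of a chain.

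Two further ingredients are not new. Fixing one variable, and steering the bottom gates that read it away from their thresholds, is the strategy of the depth-two bound in \cite{KP}. Counting changes along a maximal chain is the classical argument for slicing the cube by hyperplanes with nonnegative normals \cite{AZ,GL}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:lower}

\subsection{Preliminaries}

\subsubsection{Definitions and assumptions}

The \emph{slice} $a$ of $\{0,1\}^N$ is the set of points of weight $a$. For $i\in[n]$ and $x\in\{0,1\}^{[n]\setminus\{i\}}$, let $x^0$ and $x^1$ be the points of $\{0,1\}^n$ obtained by inserting $0$ and $1$ in coordinate $i$. We identify each node of a formula with the Boolean function that it computes.

\begin{definition}[switching]
A node $v$ \emph{switches at} $(x,i)$ if $v(x^0)\ne v(x^1)$.
\end{definition}

A node other than the root is monotone, so it can switch only from $0$ to $1$. We may assume that a threshold gate of fan-in $r$ has $0\le\theta\le r+1$, since every constant gate can be written in this way.

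\begin{definition}[the constant $n_0$]\label{def:n0}
Fix $n_0$ such that the interval $\bigl(\frac n5,\frac{n-1}4\bigr]$ contains two primes for every $n\ge n_0$. Such an $n_0$ exists by the prime number theorem.
\end{definition}

\subsubsection{Main technical lemmas}

We use three lemmas. The first is a form of the lemma of Heged\H{u}s, and we include a short proof in Section \ref{sec:transfer}. The other two are proved in Sections \ref{sec:transfer} and \ref{sec:poly}.

\begin{lemma}[\cite{Heg}; see also \cite{AKV,HNRY}]\label{lem:heg}
Let $p$ be a prime and let $p\le a\le N-p$. Suppose that $f\in\Z[x_1,\dots,x_N]$ has degree less than $p$ and vanishes on slice $a$. Then $p$ divides $f(y)$ for every $y$ in slice $a-p$ or slice $a+p$.
\end{lemma}

\begin{lemma}\label{lem:transfer}
Let $p<q\le N/4$ be primes. Let $f$ be a product of polynomials in $\Z[x_1,\dots,x_N]$, each of absolute value less than $p$ throughout $\{0,1\}^N$. If $\deg f<p$ and $f$ vanishes on slice $\lfloor N/2\rfloor$, then $f$ vanishes on all of $\{0,1\}^N$.
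\end{lemma}

\begin{lemma}\label{lem:poly}
Let $F$ be a $(k_1,\dots,k_d)$-formula in $n$ variables whose root is a gate, where $d\ge2$ and $k_1<n$. Put $k=\max_\ell k_\ell$ and $K=k_1\cdots k_d$. Then there are an index $i\in[n]$ and a product $f$ of integer polynomials in the variables $(x_j)_{j\ne i}$ with the following properties on the cube $Q=\{0,1\}^{[n]\setminus\{i\}}$.
\begin{enumerate}
\item[(A)] Every factor of $f$ has absolute value at most $k$ on $Q$.
\item[(B)] $\deg f\le (d-1)K/(n-k_1)$.
\item[(C)] $f(y)\ne0$ for some $y\in Q$.
\item[(D)] If $x\in Q$ and $f(x)\ne0$, then $F(x^0)=F(x^1)$.
\end{enumerate}
\end{lemma}

The product may be empty, in which case $f=1$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be a $(k_1,\dots,k_d)$-formula for $\MAJ_n$ with every $k_\ell\le n/5$. Assume that $K=k_1\cdots k_d<n^2/(7(d-1))$. Put $N=n-1$, and use Definition \ref{def:n0} to choose primes with $n/5<p<q\le N/4$. Take $i$ and $f$ from Lemma \ref{lem:poly}.

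By (A), every factor of $f$ has absolute value at most $n/5<p$ on the cube. By (B),
\[
 \deg f\ \le\ \frac{(d-1)K}{4n/5}\ <\ \frac{5n}{28}\ <\ p .
\]
Suppose that $x\in Q$ has weight $\lfloor N/2\rfloor=\lceil n/2\rceil-1$. Then $F(x^0)=0$ and $F(x^1)=1$, so $f(x)=0$ by (D). Lemma \ref{lem:transfer} now shows that $f$ vanishes on all of $Q$. This contradicts (C) and proves the first assertion.

For the second, let $k=\kappa_d(n)$. If $k>n/5$, then $k\ge n^{2/d}/5$ because $d\ge2$. Otherwise the first assertion gives $k^d\ge n^2/(7(d-1))\ge n^2/5^d$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:transfer}}\label{sec:transfer}

We begin with Lemma \ref{lem:heg}. The count below is familiar from proofs of the Erd\H{o}s--Ginzburg--Ziv theorem.

\begin{proof}[Proof of Lemma \ref{lem:heg}]
Let $|y|=a-p$. Then $y$ has $N-a+p\ge2p$ zero coordinates. Let $U$ be a set of $2p-1$ of them, and fix the variables outside $U$ to their values in $y$. On $\{0,1\}^U$, the restricted polynomial agrees with a multilinear polynomial
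\[
 \sum_{A\subseteq U,\ |A|<p}c_A\prod_{j\in A}x_j,\qquad c_A\in\Z,\quad c_\emptyset=f(y).
\]
It vanishes at every point of weight $p$ in $\{0,1\}^U$. Summing over these points gives
\[
 0=\sum_{A\subseteq U,\ |A|<p}c_A\binom{2p-1-|A|}{p-1}.
\]
The binomial coefficient is the product of the integers from $p+1-|A|$ to $2p-1-|A|$, divided by $(p-1)!$. For $1\le|A|\le p-1$ this range contains $p$, so the coefficient is divisible by $p$. For $A=\emptyset$ the coefficient is $1$ modulo $p$. Hence $p$ divides $f(y)$.

For slice $a+p$, apply the same argument to $f(1-x_1,\dots,1-x_N)$, with $N-a$ in place of $a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Let $Z$ be the set of $a\in\{0,\dots,N\}$ such that $f$ vanishes on slice $a$, and let $I=\{q,q+1,\dots,N-q\}$. A nonzero value of $f$ on the cube is a product of nonzero integers of absolute value less than $p$. It is therefore divisible by neither $p$ nor $q$. Since $\deg f<p<q$, Lemma \ref{lem:heg} applies with both primes and gives
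\begin{equation}\label{eq:step}
 a\in Z\cap I\quad\Longrightarrow\quad a-p,\ a+p,\ a-q,\ a+q\in Z .
\end{equation}

The next step is the rotation argument behind the periodicity theorem of Fine and Wilf \cite{FW}.

\begin{claim}\label{claim:rot}
Let $J\subseteq I$ be a set of $p+q$ consecutive integers. If $J$ meets $Z$, then $J\subseteq Z$.
\end{claim}

\begin{proof}
For $a\in J$, exactly one of $a+p$ and $a-q$ lies in $J$. Call it $\sigma(a)$. By \eqref{eq:step}, $\sigma$ maps $Z\cap J$ into itself. If we identify $J$ with the residues modulo $p+q$, then $\sigma$ is addition of $p$. Since $\gcd(p,p+q)=1$, the map $\sigma$ is a single cycle through $J$.
\end{proof}

We have $|I|=N-2q+1>2q>p+q$. Hence any two consecutive elements of $I$ lie in a common set $J$ as in Claim \ref{claim:rot}. Since $\lfloor N/2\rfloor\in Z\cap I$, it follows that $I\subseteq Z$.

Finally, if $0\le a<q$ then $a+q\in I$, and if $N-q<a\le N$ then $a-q\in I$. In both cases \eqref{eq:step} gives $a\in Z$.
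\end{proof}

\subsection{Proof of Lemma \ref{lem:poly}}\label{sec:poly}

We assign weights to the nodes, select a step at which the switching nodes have small total weight, and build $f$ from that step.

\subsubsection{Additional notation}

Give each node $v$ on level $\ell\ge1$ the weight $w(v)=k_{\ell+1}\cdots k_d$, which is $1$ when $\ell=d$. For a set $S$ of nodes, let $w(S)$ be the sum of their weights. There are at most $k_1\cdots k_\ell$ nodes on level $\ell$, so every level has total weight at most $K$.

The subtree rooted at $v$ has at most $w(v)$ leaves, so $v$ depends on at most $w(v)$ variables. Consequently $v$ is represented on the cube by a multilinear polynomial with integer coefficients and degree at most $w(v)$.

\subsubsection{Selecting $i$ and $y$}

For $i\in[n]$, let $S_i$ be the set of nodes other than the root that take different values at the two points
\[
 (\underbrace{1,\dots,1}_{i-1},0,\dots,0)\qquad\text{and}\qquad(\underbrace{1,\dots,1}_{i},0,\dots,0).
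\]

\begin{claim}\label{claim:select}
For some $i\in[n]$, the set $S_i$ contains no child of the root and $w(S_i)\le(d-1)K/(n-k_1)$.
\end{claim}

\begin{proof}
A monotone function changes value at most once along a chain, so the sets $S_1,\dots,S_n$ are pairwise disjoint. The root has at most $k_1$ children, so at least $n-k_1$ of these sets contain no child of the root. Those sets are disjoint subsets of levels $2,\dots,d$, and these levels have total weight at most $(d-1)K$. The lightest of those sets satisfies the claim.
\end{proof}

Fix such an $i$ and write $S=S_i$. Define $y\in Q$ by $y_j=1$ for $j<i$ and $y_j=0$ for $j>i$. Then $S$ is exactly the set of nodes other than the root that switch at $(y,i)$.

\subsubsection{Constructing $f$ and bounding its degree}

Let $G$ be the set of gates that are neither the root nor in $S$. For $g\in G$, let $\theta_g$ be the threshold of $g$, and let $r_g$ be the number of children of $g$ that lie in $S$. Define
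\[
 s_g(x)=\sum_{v\text{ a child of }g}v(x^0),\qquad
 U_g=\{u\in\Z:\ \max(0,\theta_g-r_g)\le u\le\theta_g-1\}.
\]
We regard $s_g$ as a multilinear integer polynomial in $(x_j)_{j\ne i}$, and set
\[
 f(x)=\prod_{g\in G}\ \prod_{u\in U_g}\bigl(s_g(x)-u\bigr).
\]

For $x\in Q$ and $u\in U_g$, both $s_g(x)$ and $u$ lie in $[0,k]$. This proves (A).

The children of $g$ all have the same weight, and this weight bounds the degree of $s_g$. Since $|U_g|\le r_g$, the factors belonging to $g$ have total degree at most the total weight of the children of $g$ in $S$. Each node has only one parent, so $\deg f\le w(S)$. Claim \ref{claim:select} now gives (B).

\subsubsection{Verifying (C) and (D) to complete the proof}

Let $g\in G$. Exactly $r_g$ children of $g$ switch at $(y,i)$, all from $0$ to $1$. The input sum of $g$ is thus $s_g(y)$ at $y^0$ and $s_g(y)+r_g$ at $y^1$. If $s_g(y)\in U_g$, then $s_g(y)<\theta_g\le s_g(y)+r_g$, so $g$ switches at $(y,i)$. This is impossible because $g\notin S$. Hence no factor of $f$ vanishes at $y$, which proves (C).

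\begin{claim}\label{claim:contain}
If $x\in Q$ and $f(x)\ne0$, then every node other than the root that switches at $(x,i)$ belongs to $S$.
\end{claim}

\begin{proof}
We use induction from the leaves upward. A leaf switches at $(x,i)$ only if it is labelled $x_i$, and every such leaf is in $S$.

It remains to show that a gate $g\in G$ does not switch. By induction, every child of $g$ that switches at $(x,i)$ lies in $S$. So the input sum of $g$ at $x^1$ is at most $s_g(x)+r_g$. If $g$ switched, we would have $s_g(x)<\theta_g\le s_g(x)+r_g$. Since $s_g(x)\ge0$, this would give $s_g(x)\in U_g$, and hence $f(x)=0$.
\end{proof}

The set $S$ contains no child of the root. By Claim \ref{claim:contain}, if $f(x)\ne0$ then the root receives the same inputs at $x^0$ and $x^1$. This proves (D) and completes the proof of Lemma \ref{lem:poly}. \qed

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

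The constructions sort blocks of variables and regroup the sorted bits by residue classes. They then keep only the thresholds near the critical value. These ideas go back to Leighton's Columnsort \cite{Lei} and to the constructions in \cite{KP,DKP2}. The gain at depth four comes from cutting a two-dimensional monotone array into square tiles.

\subsection{Preliminaries}

Square brackets around an inequality denote its truth value in $\{0,1\}$.

\begin{lemma}\label{lem:window}
Let $R,\Delta\ge1$, $M\ge2\Delta+1$ and $\theta$ be integers, and put $L=\lfloor\theta/R\rfloor-\Delta$. If the integers $C_1,\dots,C_R$ differ pairwise by at most $\Delta$, then
\[
 \sum_{r=1}^RC_r\ge\theta\quad\Longleftrightarrow\quad
 \sum_{r=1}^R\ \sum_{u=L+1}^{L+M}[C_r\ge u]\ \ge\ \theta-RL .
\]
\end{lemma}

\begin{proof}
Let $\bar C_r$ be the point of $[L,L+M]$ nearest to $C_r$. The right-hand inequality says that $\sum_r\bar C_r\ge\theta$. If $\bar C_r=C_r$ for all $r$, there is nothing to prove.

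If some $C_r<L$, then every $C_r$ and every $\bar C_r$ is less than $L+\Delta\le\theta/R$. Both inequalities then fail. If some $C_r>L+M$, then every $C_r$ and every $\bar C_r$ is greater than $L+M-\Delta>\theta/R$. Both inequalities then hold.
\end{proof}

Both constructions start with the same layer. Split the variables into $m$ blocks of size at most $B$, with sums $c_1,\dots,c_m$. The first layer consists of the gates $[c_b\ge u]$ for $b\in[m]$ and $u\in[B]$. For $r\in[R]$, let $C_r$ be the sum of the gates with $u\equiv r\pmod R$. Then $\sum_rC_r=|x|$, and each $C_r$ is a sum of at most $m\lceil B/R\rceil$ gates.

Block $b$ contributes $\lceil(c_b-r+1)/R\rceil$ to $C_r$. This quantity is nonincreasing in $r$ and varies by at most $1$ over $r\in[R]$. Therefore
\begin{equation}\label{eq:mono}
 C_1\ge C_2\ge\dots\ge C_R\ge C_1-m .
\end{equation}

\subsection{Depth three}

Take $B=k_3$, $m=\lceil n/k_3\rceil\le2n/k_3$ and $R=\lceil4n/k_2\rceil\le5n/k_2$. The hypotheses give $k_2k_3\ge30n$, so $R\le B$. Each gate $[C_r\ge u]$ thus has fan-in at most $(2n/B)(2B/R)\le k_2$.

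By \eqref{eq:mono}, Lemma \ref{lem:window} applies with $\Delta=m$, $M=2m+1$ and $\theta=\lceil n/2\rceil$. It expresses $\MAJ_n$ as a threshold of
\[
 R(2m+1)\ \le\ 3mR\ \le\ \frac{30n^2}{k_2k_3}\ \le\ k_1
\]
such gates. This proves (a). \qed

\subsection{Depth four}

Put $s=\lceil n^{1/7}\rceil$, $B=s^4$ and $m=R=s^3$, allowing empty blocks. Apply Lemma \ref{lem:window} with $\Delta=s^3$, $M=3s^3$ and $\theta=\lceil n/2\rceil$. It expresses $\MAJ_n$ as a threshold of the second-layer gates $[C_r\ge u]$, each of fan-in at most $s^4$. These gates form an $s^3\times3s^3$ array indexed by $(r,u)$. By \eqref{eq:mono}, the entries are nonincreasing in both indices on every input.

Cut the array into $s\times s$ tiles, which form an $s^2\times3s^2$ grid. For each of the $s^2$ positions $\pi$ inside a tile, let $D_\pi$ be the sum of the entries in position $\pi$ over all tiles. Each $D_\pi$ is a sum of $3s^4$ gates, and $\sum_\pi D_\pi$ is the sum of the whole array.

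If tile $(\alpha,\beta)$ contains a $0$, then every tile $(\alpha+t,\beta+t)$ with $t\ge1$ is entirely $0$. So each of the fewer than $4s^2$ diagonals of the grid contains at most one nonconstant tile. A constant tile contributes equally to all the $D_\pi$. Hence the $D_\pi$ differ pairwise by at most $4s^2$.

Apply Lemma \ref{lem:window} again, to the $s^2$ numbers $D_\pi$, with $\Delta=4s^2$ and $M=8s^2+1$. It expresses $\MAJ_n$ as a threshold of at most $9s^4$ third-layer gates $[D_\pi\ge u]$, each of fan-in $3s^4$. This proves (b). \qed

\section{Conclusion}

We have shown that computing majority in depth $d$ requires fan-in of order at least $n^{2/d}$. The bound is attained at depths two and three. At depth three, when all three fan-ins are at most $n/5$, their product determines up to a constant factor whether a circuit exists.

We do not determine $\kappa_d(n)$ for $d\ge4$. The first open case is depth four, where the exponent now lies between $1/2$ and $4/7$. The leading constant at depth two is also open. Our constant $1/5$ was not optimized, and for circuits without repeated inputs the constant $1/2$ of \cite{HNRY} remains the better one. Finally, the proof uses monotonicity in Claim \ref{claim:select} and small integer weights in Lemma \ref{lem:transfer}. It would be interesting to know whether the same bounds hold with negations, or with arbitrary nonnegative real weights when the fan-in counts distinct inputs.

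\end{document}
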